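\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,txfonts}
\usepackage{geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\cond}[1]{\ensuremath{(\mathrm{#1})}}
\DeclareMathOperator*{\einf}{einf}
\DeclareMathOperator*{\esup}{esup}

\begin{document}
\title{A short proof of the characterization of the weak parabolic Harnack inequality for non-local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of G.~Liu's theorem characterizing the weak parabolic Harnack inequality, for regular Dirichlet forms with no killing, by a local lower bound on the heat kernel and by a growth lemma. The proof works directly with the heat semigroup and needs no Poincar\'e inequality, Nash argument or parabolic maximum principle. It also shows that the Faber--Krahn and Nash hypotheses in the theorem are redundant.
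\end{abstract}

\section{Introduction}

A weak Harnack inequality bounds an average of a non-negative supersolution by its infimum at later times. It is one half of Moser's proof of the parabolic Harnack inequality \cite{mos}. Its level-set form, the growth lemma, is the basis of the method of Krylov and Safonov \cite{ks}. Fabes and Stroock \cite{fs} showed that one can start instead from a lower bound on the Dirichlet heat kernel of a ball. This approach was carried over to local Dirichlet spaces in \cite{bgk}, and to non-local ones in \cite{ckw}, where the full Harnack inequality requires in addition some smoothness of the jump kernel.

Liu \cite[Theorem 2.1]{liu} proved that the weak inequality requires no bound on the jumps at all. In its $L^1$ form it is equivalent to the local lower bound. The same holds for its $L^q$ form together with an upper bound on the heat kernel, and for the growth lemma together with the Faber--Krahn inequality. His proof draws on three substantial results: the passage from the lower bound to a Poincar\'e inequality and then to Nash and Faber--Krahn inequalities \cite{ghh}; the passage from Faber--Krahn to heat kernel upper bounds \cite{gh14}; and an extension of the parabolic maximum principle of \cite{gh08}. The idea of obtaining upper bounds from lower bounds through a Nash inequality goes back to \cite{ghl}, which also supplies the on-diagonal bound in the recent work \cite{ls}.

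In this paper we prove Liu's theorem without these results, by three elementary observations.
\begin{itemize}
\item The lower bound makes heat escape from sets of small measure. This gives
$\|P_t^Bf\|_\infty\le b\|f\|_\infty+\|f\|_1/v(t)$ with $b<1$, and the upper bound follows by absorbing the first term.
\item A supersolution can be compared with the Dirichlet semigroup $P^U_t$ by duality. The boundary term has the right sign because $P_t^U\le P_t$.
\item If a symmetric positivity preserving operator $P$ satisfies $P1_A\ge\gamma$ for all sets $A$ of half measure, then $P^2f$ is at least $\gamma^2$ times the mean of $f\ge0$. Thus the growth lemma alone gives the lower bound.
\end{itemize}
The theorem is stated in Section \ref{sec2} and proved in Section \ref{sec3}. A second theorem of Liu \cite[Theorem 2.2]{liu} builds on this one and adds further equivalent conditions under an extra tail bound on the jumps. We do not reprove that extension.

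\section{Notions and main results}\label{sec2}

The setting is that of \cite{liu}. Let $(M,d)$ be a complete, separable, locally compact metric space with a Radon measure $\mu$ of full support, and put $\Rb=2\operatorname{diam}M$. For an open ball $B=B(x,r)$ write $\lambda B=B(x,\lambda r)$ and $V(x,r)=\mu(B)$. We always assume the first of the following conditions, so balls are precompact.
\begin{itemize}
\item \cond{VD}: there are $C,\alpha>0$ with $V(x,R)\le C\big(\frac{R+d(x,y)}{r}\big)^\alpha V(y,r)$ for $x,y\in M$ and $0<r\le R$.
\item \cond{RVD}: there are $c,\alpha'>0$ with $V(x,R)\ge c(R/r)^{\alpha'}V(x,r)$ for $x\in M$ and $0<r\le R<\Rb$.
\end{itemize}
Fix a scale $W(x,r)$, continuous and strictly increasing in $r$, and constants $C_W\ge1$, $0<\beta_1\le\beta_2$ with
\begin{equation}\label{W}
C_W^{-1}\Big(\frac Rr\Big)^{\beta_1}\le\frac{W(x,R)}{W(y,r)}\le C_W\Big(\frac Rr\Big)^{\beta_2}
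\qquad(0<r\le R,\ d(x,y)\le R).
\end{equation}
\emph{From now on $B=B(x_0,R)$ denotes an arbitrary ball with $0<R<\Rb$}, and $W(B)=W(x_0,R)$. Constants never depend on the ball. Inequalities between functions hold $\mu$-a.e., at each fixed time.

Let $(\E,\F)$ be a regular Dirichlet form on $L^2(M,\mu)$ with no killing part, so that
$$\E(f,g)=\E^{(L)}(f,g)+\int_{M\times M}(f(x)-f(y))(g(x)-g(y))\,dj(x,y).$$
Here $\E^{(L)}$ is strongly local, and the symmetric measure $j$ is assumed to have the form $J(x,dy)\,d\mu(x)$. For open $U$, let $\F(U)$ be the closure of $\F\cap C_0(U)$ in $\F$. Let $P_t^U$ be the semigroup of $(\E,\F(U))$, with integral kernel $p_t^U$ if there is one, and put $P_t=P_t^M$. Functions on $U$ are extended by zero. We use the following textbook facts \cite[Sections 1.3, 1.4, 4.4]{fot}. The operators $P_t^U$ are symmetric, positivity preserving and contractive in every $L^p$. They increase with $U$ on non-negative functions. Finally, $t^{-1}(f-P^U_tf,f)\uparrow\E(f,f)$ as $t\downarrow0$ for $f\in\F(U)$.

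Let $\F'(B)$ consist of those $f\in L^1_{loc}(M)$ that agree with some $w\in\F$ on a neighbourhood of $\overline B$ and satisfy $\int_{B\times M}(f(x)-f(y))^2dj<\infty$. For such $f$ and $\varphi\in\F(B)$ put
$$\tilde\E(f,\varphi)=\E^{(L)}(w,\varphi)+\int_{M\times M}(f(x)-f(y))(\varphi(x)-\varphi(y))\,dj(x,y).$$
A jointly measurable $u:(t_1,t_2]\to\F'(B)$ is \emph{supercaloric} on $(t_1,t_2]\times B$ if the functions $t\mapsto(u(t),\varphi)$, $\varphi\in L^2(B)$, are continuous, left differentiable, and differentiable outside a common finite set, and
$$\frac{d_-}{dt}(u(t),\varphi)+\tilde\E(u(t),\varphi)\ge0\qquad\text{for }0\le\varphi\in\F(B).$$
It is \emph{caloric} if equality holds. The tail of a function $f\ge0$ is
$$T_B(f)=\esup_{x\in\frac23B}\int_{B^c}f(y)\,J(x,dy).$$
Given $t_0\in\mathbb R$ and $\delta,\lambda>0$, we write $\tau=\delta W(\lambda B)$ and
$$Q=(t_0-4\tau,t_0]\times B,\quad Q_-=(t_0-3\tau,t_0-2\tau]\times\lambda B,\quad Q_+=(t_0-\tau,t_0]\times\lambda B.$$
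Cylinders carry the measure $dt\,d\mu$. We put $\overline T_Q(u_-)=\int_{t_0-4\tau}^{t_0}T_B(u_-(s))\,ds$, and $\einf_{Q_+}u$ means the infimum of $\einf_{\lambda B}u(t)$ over all $t\in(t_0-\tau,t_0]$. The conditions in the theorem are as follows, with $0<q\le1$.
\begin{itemize}
\item $(\mathrm{wPH}_q)$, the weak parabolic Harnack inequality: there are $\delta>0$, $C>1$, $\lambda_0\in(0,1)$ such that for $0<\lambda\le\lambda_0$ and every $u$ that is non-negative, bounded and supercaloric on $Q$,
$$\Big(\fint_{Q_-}u^q\Big)^{1/q}\le C\Big(\einf_{Q_+}u+\overline T_Q(u_-)\Big).$$
\item $(\mathrm{PGL}_q)$, the parabolic growth lemma: with the same quantifiers, if $u\ge a>0$ on at least a fraction $\eta>0$ of $Q_-$, then
$$\einf_{Q_+}u\ge C^{-1}\eta^{1/q}a-2\overline T_Q(u_-).$$
\item \cond{LLE}, the local lower estimate: the kernels $p_t^B$ exist, and there are $c,\varepsilon\in(0,1)$ such that for $0<r\le\varepsilon R$ and $t=W(x_0,r)$,
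$$p_t^B(x,y)\ge\frac{c}{V(x_0,r)}\qquad\text{for a.e. }x,y\in B(x_0,\varepsilon r).$$
\item \cond{Nash^-}, the local Nash bound: there are $C,\nu>0$, $\sigma\in(0,1)$ such that for $R<\sigma\Rb$ and all $t>0$, the kernel $p_t^B$ exists and $p_t^B\le C\mu(B)^{-1}(W(B)/t)^{1/\nu}$.
\item \cond{FK}, the Faber--Krahn inequality: there are $c,\nu>0$, $\sigma\in(0,1)$ such that for $R<\sigma\Rb$, non-empty open $U\subset B$ and $f\in\F(U)$,
$$\E(f,f)\ge\frac{c}{W(B)}\Big(\frac{\mu(B)}{\mu(U)}\Big)^\nu\|f\|_2^2.$$
\item \cond{S^-}, the weak survival estimate: there are $c,\delta'>0$ with $P_t^B1_B\ge c$ on $\frac14B$ for $0<t\le\delta'W(B)$.
\end{itemize}
We write \cond{wPH} or \cond{PGL} if the condition holds for some $q$. As in \cite{liu}, it is convenient to have a form of \cond{LLE} that does not presuppose a kernel.
\begin{itemize}
\item \cond{LLE^-}: there are $c,\varepsilon\in(0,1)$ such that for $0<r\le\varepsilon R$, $t=W(x_0,r)$ and $0\le f\in L^2(B)$,
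$$P_t^Bf\ge\frac{c}{V(x_0,r)}\int_{B(x_0,\varepsilon r)}f\,d\mu\qquad\text{on }B(x_0,\varepsilon r).$$
\end{itemize}

\begin{theorem}\label{main}
Let $(\E,\F)$ be as above and assume \cond{VD}. Then
$$\cond{wPH_1}\Leftrightarrow\cond{wPH}\Leftrightarrow\cond{PGL}\Leftrightarrow\cond{LLE}\Rightarrow\cond{S^-}.$$
If \cond{RVD} holds too, then \cond{LLE} implies \cond{Nash^-} and \cond{FK}. In particular, under \cond{VD} and \cond{RVD} the conditions
$$\mathrm{(i)}\ \cond{wPH_1},\qquad\mathrm{(ii)}\ \cond{wPH}+\cond{Nash^-},\qquad\mathrm{(iii)}\ \cond{PGL}+\cond{FK},\qquad\mathrm{(iv)}\ \cond{LLE}$$
are equivalent and imply \cond{S^-}.
\end{theorem}

\begin{proof}
Consider the cycle
$$\cond{wPH_1}\Rightarrow\cond{wPH}\Rightarrow\cond{PGL}\Rightarrow\cond{LLE^-}\Rightarrow\cond{wPH_1}.$$
The first implication is trivial and the second is Markov's inequality. The other two are Propositions \ref{lower} and \ref{harnack}. Proposition \ref{upper} gives $\cond{LLE^-}\Leftrightarrow\cond{LLE}$, as well as \cond{Nash^-} and \cond{FK}. Lemma \ref{survival} gives \cond{S^-}.
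\end{proof}

The last assertion of the theorem is \cite[Theorem 2.1]{liu}. The first is stronger: the side conditions in (ii) and (iii) may be dropped, and \cond{RVD} is then not needed. In \cite{liu} the cases $q=1$ and $q<1$ are treated separately, and the second uses \cond{Nash^-} as an input.

Two short steps below are Liu's arguments, written out for completeness: Proposition \ref{harnack} and Lemma \ref{survival} correspond to \cite[Proposition 3.5 and Lemma 3.8]{liu}. The statement of Lemma \ref{comparison} is also his \cite[Lemma 3.4]{liu}; we prove it by the classical device of testing with a backward solution. The absorption in Proposition \ref{upper} is modelled on Coulhon's extrapolation argument \cite{cou}, and the use of small level sets to bound a supremum is familiar from \cite{ks}. Lemma \ref{median} is related to the fact that, for reversible Markov chains, total variation mixing at time $t$ gives a pointwise lower bound at time $2t$; see \cite{ad} and \cite[Lemma 19.3]{lpw}.

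\section{Proof of Theorem \ref{main}}\label{sec3}

We start with the upper bounds. The first lemma says that heat escapes from small sets.

\begin{lemma}\label{escape}
Assume \cond{LLE^-} and put $N=\alpha/\beta_1$. There are $a,b\in(0,1)$ such that $P_t1_A\le b$ on $B$ whenever $0<t\le aW(B)$ and
$$\mu(A)\le v(t):=a\,\mu(B)\Big(\frac t{W(B)}\Big)^N.$$
\end{lemma}

\begin{proof}
Fix $x\in B$ and define $r$ by $W(x,r)=t$. If $a$ is small, \eqref{W} gives $r\le\varepsilon R$ and $(r/R)^{\beta_1}\ge t/(C_WW(B))$. After decreasing $a$, \cond{VD} therefore gives $V(x,\varepsilon r)\ge2v(t)$. Hence $E=B(x,\varepsilon r)\setminus A$ fills at least half of $B(x,\varepsilon r)$. On this ball,
$$1-P_t1_A\ge P_t1_E\ge P_t^{B(x,R)}1_E\ge\frac{c\,V(x,\varepsilon r)}{2V(x,r)}.$$
By \cond{VD} the right side is at least a constant $1-b\in(0,1)$. Countably many such balls cover $B$.
\end{proof}

\begin{proposition}\label{upper}
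$\cond{LLE^-}\Leftrightarrow\cond{LLE}$. Under \cond{RVD}, these imply \cond{Nash^-} and \cond{FK}.
\end{proposition}

\begin{proof}
(1) The two lower estimates say the same thing once the kernels exist. So assume \cond{LLE^-}, and put $t_*=aW(B)$. Let $0\le f\in L^\infty(B)$ and $0<t\le t_*$. The set $A=\{f>\|f\|_1/v(t)\}$ has measure at most $v(t)$, and $f\le\|f\|_\infty1_A+\|f\|_1/v(t)$. Lemma \ref{escape} gives
\begin{equation}\label{step}
\|P_t^Bf\|_\infty\le b\|f\|_\infty+\frac{\|f\|_1}{v(t)}.
\end{equation}
The number $S=\sup_{0<t\le t_*}v(t)\|P_t^Bf\|_\infty$ is finite because $f$ is bounded. Fix $\theta\in(0,1)$ with $\theta^N>b$. Apply \eqref{step} with time $(1-\theta)t$ to $P^B_{\theta t}f$, multiply by $v(t)$, and take the supremum:
$$S\le b\theta^{-N}S+(1-\theta)^{-N}\|f\|_1.$$
Thus $S\le C\|f\|_1$. By positivity and density,
\begin{equation}\label{ultra}
\|P_t^B\|_{1\to\infty}\le\frac C{\mu(B)}\Big(\frac{W(B)}t\Big)^N\qquad(0<t\le t_*).
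\end{equation}
By the semigroup property, $P_t^B:L^1\to L^\infty$ is bounded for every $t>0$. Such an operator has an integral kernel bounded by its norm (the Dunford--Pettis theorem). This proves \cond{LLE}.

(2) By \cond{RVD} there is $\sigma\in(0,1)$ such that $\mu(B)\le a^{1+N}\mu(\sigma^{-1}B)$ whenever $R<\sigma\Rb$. For such $B$, apply Lemma \ref{escape} in the ball $\sigma^{-1}B$ to $A=B$. It gives $\|P_s^B\|_{\infty\to\infty}\le b$ at the time $s=aW(\sigma^{-1}B)\le CW(B)$. Hence, for $t>t_*$,
$$\|P_t^B\|_{1\to\infty}\le b^{\lfloor(t-t_*)/s\rfloor}\|P_{t_*}^B\|_{1\to\infty}\le\frac C{\mu(B)}e^{-ct/W(B)}.$$
So \eqref{ultra} holds for all $t>0$, which is \cond{Nash^-} with $\nu=1/N$.

(3) Now \cond{FK} follows in the usual way (cf.\ \cite{gh14}). For open $U\subset B$ and $f\in\F(U)$ we have $\|f\|_1^2\le\mu(U)\|f\|_2^2$, so
$$t\,\E(f,f)\ge\|f\|_2^2-(P_t^Bf,f)\ge\Big[1-C\frac{\mu(U)}{\mu(B)}\Big(\frac{W(B)}t\Big)^{N}\Big]\|f\|_2^2.$$
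Choose $t$ so that the bracket equals $\frac12$.
\end{proof}

Next we derive the Harnack inequality from the lower estimate.

\begin{lemma}\label{comparison}
Let $u$ be non-negative, bounded and supercaloric on $Q$, and let $U=\frac23B$. For $t_0-4\tau<s<t\le t_0$,
$$u(t)\ge P^U_{t-s}u(s)-2\overline T_Q(u_-)\qquad\text{on }U.$$
\end{lemma}

\begin{proof}
Write $P_t^U=e^{-tL}$. We first show that, if $f\in\F'(B)$ satisfies $0\le f\le k$ on $B$ for some constant $k$, and $h\ge0$ is in the domain of $L$, then
\begin{equation}\label{green}
\tilde\E(f,h)\le(f,Lh)+2T_B(f_-)\|h\|_1.
\end{equation}
Let $w\in\F$ agree with $f$ on an open set $\Omega\supset\overline B$. By regularity there is $0\le\psi\in\F\cap C_0(\Omega)$ with $\psi=1$ on $B$. Then $g=w_+\wedge k\psi$ lies in $\F$, equals $f$ on $B$, and satisfies $0\le g\le f_+$ on $M$. Since $h$ is supported in $\overline U\subset B$, the local parts of $\tilde\E(f,h)$ and $\E(g,h)$ coincide. As $g-f\le f_-$, we get
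$$\tilde\E(f,h)-\E(g,h)=2\int_Uh(x)\int_{B^c}(g-f)(y)\,J(x,dy)\,d\mu(x)\le2T_B(f_-)\|h\|_1.$$
Moreover $g\ge0$ and $P_\rho h\ge P^U_\rho h$, so
$$\E(g,h)=\lim_{\rho\downarrow0}\frac{(g,h-P_\rho h)}\rho\le\lim_{\rho\downarrow0}\frac{(g,h-P^U_\rho h)}\rho=(f,Lh).$$
This proves \eqref{green}.

We may assume $\overline T_Q(u_-)<\infty$. Let $0\le\varphi\in L^2(U)$, and for $\rho\in[s,t]$ put $h_\rho=P^U_{t-\rho}\varphi$ and $F(\rho)=(u(\rho),h_\rho)$. In $L^2(U)$, the curve $u$ is weakly continuous, while $h_\rho$ is strongly continuous and has strong derivative $Lh_\rho$ for $\rho<t$. Thus $F$ is continuous, and the product rule applies outside a finite set. There, by supercaloricity and \eqref{green},
$$F'(\rho)\ge-\tilde\E(u(\rho),h_\rho)+(u(\rho),Lh_\rho)\ge-2T_B(u_-(\rho))\|\varphi\|_1.$$
For a continuous function that is differentiable outside a finite set, an integrable lower bound on the derivative may be integrated. Hence
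$$\big(u(t)-P^U_{t-s}u(s),\varphi\big)=F(t)-F(s)\ge-2\overline T_Q(u_-)\|\varphi\|_1.$$
Since $\varphi\ge0$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{harnack}
$\cond{LLE^-}\Rightarrow\cond{wPH_1}$.
\end{proposition}

\begin{proof}
Put $\delta=C_W\varepsilon^{-\beta_2}$, $K=(3\delta C_W)^{1/\beta_1}$ and $\lambda_0=2\varepsilon/(3K)$, and let $0<\lambda\le\lambda_0$. Take $s$ and $t$ in the time intervals of $Q_-$ and $Q_+$ respectively, and define $r$ by $W(x_0,r)=t-s$. As $\tau<t-s<3\tau$, \eqref{W} gives
$$\lambda R/\varepsilon\le r\le K\lambda R\le\varepsilon\cdot\tfrac23R.$$
By Lemma \ref{comparison}, \cond{LLE^-} in the ball $\frac23B$, and \cond{VD},
$$\einf_{\lambda B}u(t)+2\overline T_Q(u_-)\ge\frac c{V(x_0,K\lambda R)}\int_{\lambda B}u(s)\,d\mu\ge c'\fint_{\lambda B}u(s)\,d\mu.$$
Average over $s$ and take the infimum over $t$.
\end{proof}

It remains to pass from the growth lemma to the lower estimate. Assume $(\mathrm{PGL}_q)$ with constants $\delta,C,\lambda_0$. Fix $\lambda=\lambda_0$, recall that $\tau=\delta W(\lambda B)$, and put $\gamma(\eta)=C^{-1}\eta^{1+1/q}$. We use only the following special case, for $\eta\in(0,1]$ and caloric $u$ with $0\le u\le1$ on all of $M$:
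\begin{equation}\label{growth}
u\ge\eta\ \text{ on at least a fraction $\eta$ of }Q_-\quad\Longrightarrow\quad u\ge\gamma(\eta)\ \text{ on }Q_+.
\end{equation}

\begin{lemma}\label{survival}
Assume \cond{PGL}. For each $K>0$ there is $c_K>0$ such that $P_t^B1_B\ge c_K$ on $\lambda B$ for $0<t\le KW(B)$. In particular, \cond{S^-} holds.
\end{lemma}

\begin{proof}
Let $u(t)=1$ for $t\le0$ and $u(t)=P_t^B1_B$ for $t>0$. Since $\tilde\E(1,\varphi)=0$, this function is caloric in $B$ on every time interval. Put $\eta_0=1$ and $\eta_{n+1}=\gamma(\eta_n)$. By \eqref{growth} and induction, $u\ge\eta_n$ on $((2n-1)\tau,2n\tau]\times\lambda B$. By \eqref{W} there is $n$, independent of $B$, with $2n\tau\ge KW(B)$. As $P_t^B1_B$ is non-increasing in $t$, we can take $c_K=\eta_n$.

For $x\in\frac14B$, the ball $B_x=B(x,R/2)$ lies in $B$, and $W(B)\le KW(B_x)$ with $K=2^{\beta_2}C_W$. So $P_t^B1_B\ge P_t^{B_x}1_{B_x}\ge c_K$ on $\lambda B_x$ for $t\le W(B)$. Countably many of the balls $\lambda B_x$ cover $\frac14B$, which gives \cond{S^-}.
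\end{proof}

The next lemma is the reason why no upper bound has to be assumed.

\begin{lemma}\label{median}
Let $P$ be a bounded, symmetric, positivity preserving operator on $L^2(B)$, let $D\subset B$ have positive measure, and let $\gamma>0$. Suppose that $P1_A\ge\gamma$ on $D$ for every measurable $A\subset D$ with $\mu(A)\ge\frac12\mu(D)$. Then, for $0\le f\in L^2(B)$,
$$P^2f\ge\gamma^2\fint_Df\,d\mu\qquad\text{on }D.$$
\end{lemma}

\begin{proof}
Let $m\ge0$ be a median of $Pf$ on $D$. The hypothesis applies to both $A_-=D\cap\{Pf\le m\}$ and $A_+=D\cap\{Pf\ge m\}$. The first set gives
$$\gamma\int_Df\,d\mu\le(f,P1_{A_-})=(Pf,1_{A_-})\le m\,\mu(D).$$
The second gives $P^2f\ge mP1_{A_+}\ge\gamma m$ on $D$.
\end{proof}

\begin{proposition}\label{lower}
$\cond{PGL}\Rightarrow\cond{LLE^-}$.
\end{proposition}

\begin{proof}
Let $D=\lambda^2B$, let $A\subset D$ satisfy $\mu(A)\ge\frac12\mu(D)$, and put $u(s)=P_s^B1_A$. For $0<s\le2\tau=2\delta W(\lambda B)$ we use symmetry, Lemma \ref{survival} in the ball $\lambda B$, and \cond{VD}:
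$$\int_{\lambda B}u(s)\,d\mu=\int_AP_s^B1_{\lambda B}\,d\mu\ge\int_AP_s^{\lambda B}1_{\lambda B}\,d\mu\ge c_{2\delta}\,\mu(A)\ge2\eta\,\mu(\lambda B),$$
where $\eta\in(0,1)$ is independent of $A$ and $B$. Since $u\le1$, it follows that $u(s)\ge\eta$ on at least a fraction $\eta$ of $\lambda B$. By \eqref{growth} with $t_0=4\tau$, we have $P_{4\tau}^B1_A\ge\gamma(\eta)$ on $\lambda B\supset D$. Lemma \ref{median} now yields
\begin{equation}\label{minor}
P^B_{8\delta W(\lambda B)}f\ge\gamma(\eta)^2\fint_{\lambda^2B}f\,d\mu\quad\text{on }\lambda^2B,\qquad0\le f\in L^2(B).
\end{equation}

This is \cond{LLE^-} up to a change of radius. Given $r>0$, define $\rho$ by $8\delta W(x_0,\lambda\rho)=W(x_0,r)$. By \eqref{W}, $K^{-1}r\le\rho\le Kr$ for a constant $K\ge1$. Put $\varepsilon=\lambda^2/K$. If $r\le\varepsilon R$, then $\rho\le R$ and $\varepsilon r\le\lambda^2\rho\le Kr$. Applying \eqref{minor} to $B(x_0,\rho)\subset B$, we obtain for $t=W(x_0,r)$
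$$P_t^Bf\ge P_t^{B(x_0,\rho)}f\ge\frac{\gamma(\eta)^2}{V(x_0,Kr)}\int_{B(x_0,\varepsilon r)}f\,d\mu\qquad\text{on }B(x_0,\varepsilon r).$$
Since $V(x_0,Kr)\le CV(x_0,r)$ by \cond{VD}, the proof is complete.
\end{proof}

\end{document}
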